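\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\nc}{n_{\mathrm{comp}}}

\title{A Simple $15/8$-Approximation for Path Augmentation\\ via Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Forest Augmentation Problem (FAP), a forest must be made 2-edge-connected by buying as few links as possible from a given set. In the Path Augmentation Problem (PAP), every tree of the forest is a path. Hommelsheim [arXiv 2025] presented a $1.9412$-approximation for PAP and derived a $1.9955$-approximation for FAP. His proof uses several separator reductions, set packing, a factor-revealing LP and a long case analysis.

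We give a short, self-contained proof of the better ratio $15/8=1.875$ for PAP, with no restriction on the lengths of the paths. The only outside tool is a maximum-weight matching algorithm. The starting solution is a matching under three link weights, and a new way of counting bridges lets a single operation cover all of them. Together with two lemmas of Grandoni, Jabal Ameli, and Traub [STOC'22], the algorithm gives a $1.9934$-approximation for FAP.
\end{abstract}

\section{Introduction}

A basic task in survivable network design is to buy a cheap set of edges so that a network stays connected when any one edge fails. Classical algorithms come within a factor $2$ of the optimum~\cite{KV94,Jain01}. Doing better is difficult even when each edge is either free or has unit cost.

This case is the \emph{Forest Augmentation Problem} (FAP). Its input is a graph $G=(V,F\cup L)$ in which $(V,F)$ is a forest; the edges in $L$ are called \emph{links}. A \emph{solution} is a set $S\subseteq L$ for which $(V,F\cup S)$ is 2-edge-connected, and we want a smallest one. In the \emph{Path Augmentation Problem} (PAP), the components of $(V,F)$ form a set $\mcP$ of paths. A path may be a single vertex.

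The first ratios below $2$ are due to Grandoni, Jabal Ameli, and Traub~\cite{GJT22}: $1.9973$ for FAP and, implicitly, $1.9913$ for PAP. The main theorem of Hommelsheim's preprint~\cite{Hom25} is a $1.9412$-approximation for PAP, from which he derives the ratio $1.9955$ for FAP. The proceedings version~\cite{Hom26} states the ratio $1.9412$ for paths of bounded length.

\subsection{Our Contribution}

We give an elementary proof of the main theorem of~\cite{Hom25}, for paths of any length and with a smaller constant.

\begin{theorem}\label{thm:PAP}
PAP admits a deterministic polynomial-time $\frac{15}{8}$-approximation algorithm.
\end{theorem}

Two ideas account for the simplification. The first is to group the bridges of a partial solution into \emph{threads}, which are unbranched paths that lie on a cycle of the input graph. One ear covers a whole thread, and a piece of a thread still lies on a cycle. With one credit per thread, bridge-covering needs no case distinction.

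The second is to test each link in advance: does deleting the two paths that it joins leave the graph connected, and do their outer endpoints have links to the rest? A link that fails the test gets a lower weight in the initial matching. An optimal solution can contain many such links only if it is large. This replaces the treatment of $P^2$-separators, $C^2$-separators and degenerate paths in~\cite{Hom25}. One counting argument then takes the place of the NP-hard relaxation, the set-packing algorithms and the factor-revealing LP used there.

Theorem~\ref{thm:PAP} depends on no earlier result about connectivity augmentation. For FAP we use the same two lemmas of~\cite{GJT22} as~\cite{Hom25} does.

\begin{theorem}\label{thm:FAP}
FAP admits a polynomial-time $1.9934$-approximation algorithm.
\end{theorem}

\subsection{Previous and Related Work}

The closest works are~\cite{GJT22} and~\cite{Hom25}, and we borrow from both. Starting from a matching on the endpoints of the paths comes from~\cite{GJT22}. So does the principle, called implicit credits there, that obstacles to the algorithm force the optimum to be large. Our four-step plan and the idea of eliminating separating paths follow~\cite{Hom25}. The small contractions in Cases~1 and~2 of Section~\ref{sec:reduction} are also taken from~\cite{Hom25}, and we prove them again. Our gluing step is that of~\cite{Hom25}, with credits $2$ and $\frac32$ and with shortcuts in the manner of the good cycles of~\cite{GJT22}. We apply it also to cycles that contain only one link.

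When $F$ is a matching, the ratios $\frac74$, $\frac53$ and $\frac{13}{8}$ were obtained in~\cite{CDGKN20,CCDZ23,GHM23}. The pseudo-ears that we use to cover bridges come from this line of work. Bamas, Drygala, and Svensson~\cite{BDS22} gave a simple LP-based algorithm for the same case. Alimi and M\"omke~\cite{AM26} bound its ratio by $\frac{59}{33}$ and extend the bound to those FAP instances whose LP value equals the number of trees. When $F$ is a spanning tree, see~\cite{CTZ21,TZ21}; the bounds of~\cite{GJT22} rest on~\cite{TZ21}. Hommelsheim and Kollenberg~\cite{HK26} recently beat the factor $2$ for positive edge costs of bounded ratio, a setting that excludes free edges.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} states four lemmas and deduces Theorem~\ref{thm:PAP} from them. Sections~\ref{sec:reduction}--\ref{sec:gluing} prove one lemma each. Section~\ref{sec:FAP} proves Theorem~\ref{thm:FAP}.

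\subsection{Notation}

Graphs may have parallel edges, and two parallel edges form a cycle. We write 2EC for 2-edge-connected; a single vertex is 2EC. An \emph{instance} is a 2EC input graph $G$ of PAP, and $\opt(G)$ is the size of a smallest solution. We speak of the \emph{endpoints} and \emph{inner vertices} of a path, and of the two \emph{ends} of a link.

For $X\subseteq V$, the graph $G|X$ arises by contracting $X$ and deleting loops. For a subgraph $W$, we abbreviate $G|V(W)$ by $G|W$ and $G-V(W)$ by $G-W$. An edge \emph{leaves} $W$ if exactly one of its ends is in $W$. Every cut of a graph $H$ either splits $X$ or is a cut of $H|X$, and every cut of $H|X$ is a cut of $H$. This gives the following standard fact.

\begin{fact}\label{fact}
If $H$ is 2EC, then so is $H|X$. If $H[X]$ and $H|X$ are 2EC, then so is $H$.
\end{fact}

\section{Overview of Our Approach}\label{sec:overview}

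The algorithm repeatedly picks a vertex set $X$, buys a solution of $G[X]$, and contracts $X$. A round has four steps.

\textbf{1. Reduction.} We choose $X$ so that $G[X]$ is either solved directly or is \emph{structured}. The other three steps solve a structured instance.

\textbf{2. Starting solution.} We buy a maximum-weight matching and place credits on the resulting graph. The number of links plus credits never grows afterwards.

\textbf{3. Bridge-covering.} We add ears until no bridge is left.

\textbf{4. Gluing.} We merge the components along cycles until one is left.

\subsection{Reduction to Structured Instances}

\begin{definition}[Removable path, structured instance]
A path $W$ in $G$ is \emph{removable} if $G-W$ is connected and each endpoint of $W$ is incident to a link leaving $W$. An instance is \emph{structured} if every path in $\mcP$ is removable.
\end{definition}

The set $X$ will always consist of the vertices of a subpath $R$ of one path of $\mcP$ and of $k\ge0$ other paths of $\mcP$. Then $G|X$ is again an instance, and it has $k$ fewer paths.

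\begin{lemma}\label{lem:reduction}
Given an instance $G$ with at least two vertices, we can find in polynomial time such a set $X$, with $|X|\ge2$, for which one of the following holds. Here $\Delta=\opt(G)-\opt(G|X)$.
\begin{itemize}
\item[(a)] $k\le1$, $\Delta\ge1$, and we also find a solution of $G[X]$ with at most $\frac32\Delta$ links.
\item[(b)] $k\ge2$, $G[X]$ is a structured instance, and $\opt(G[X]|R)\le\Delta$.
\end{itemize}
\end{lemma}

In case~(b) we have to solve $G[X]$, but can charge only to the optimum of $G[X]|R$. The next lemma is stated accordingly.

\subsection{Credit Scheme and Starting Solution}

\begin{definition}[Thread, partial solution]
Let $H=(V,F\cup S)$ with $S\subseteq L$. A \emph{thread} is a path formed by one or more bridges of $H$ such that its inner vertices have degree $2$ in $H$ and some cycle of $G$ contains the whole path. A \emph{partial solution} is such a graph $H$ together with a partition of its bridges into threads.
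\end{definition}

A component $C$ of $H$ is \emph{light} if it is a cycle and contains a link $e$ for which the path $C-e$ is removable. A partial solution holds the following credits.
\begin{itemize}
\item[(A)] Each thread of the partition has $1$ credit.
\item[(B)] Each light component has $\frac32$ credits, and each other component has $2$.
\end{itemize}
Let $\cost(H)$ be $|S|$ plus the total credit.

\begin{lemma}\label{lem:start}
Let $G$ be a structured instance with $k+1$ paths, let $R\in\mcP$, and let $m=\opt(G|R)$. In polynomial time we can find a partial solution $H$ with
\[
\cost(H)-2\ \le\ \min\Big\{\tfrac{11}{6}m+\tfrac13,\ \ \tfrac94m-\tfrac12k\Big\}.
\]
\end{lemma}

The second bound is needed only for Theorem~\ref{thm:FAP}.

\subsection{Bridge-Covering}

\begin{lemma}\label{lem:bridges}
Any partial solution can be turned in polynomial time into a bridgeless partial solution of no greater cost.
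\end{lemma}

\subsection{Gluing Algorithm}

\begin{lemma}\label{lem:gluing}
From a bridgeless partial solution $H$ we can compute in polynomial time a solution with at most $\cost(H)-2$ links.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:PAP}}

\begin{proof}[Proof of Theorem~\ref{thm:PAP}]
While $G$ has at least two vertices, apply Lemma~\ref{lem:reduction}, buy a solution $S$ of $G[X]$, and replace $G$ by $G|X$. In case~(a) the lemma provides $S$. In case~(b) we get $S$ by applying Lemmas~\ref{lem:start}--\ref{lem:gluing} to $G[X]$. There are fewer than $|V|$ rounds, and by Fact~\ref{fact} the links bought form a solution of the original instance. The values $\Delta$ add up to the original optimum, so it suffices to show $|S|\le\frac{15}{8}\Delta$ in each round.

This is clear in case~(a). In case~(b), let $m=\opt(G[X]|R)\le\Delta$, so that $|S|\le\frac{11}{6}m+\frac13$. In any solution of $G[X]|R$, at least two links leave each of the $k+1$ paths. Hence $m\ge k+1\ge3$, and therefore $|S|<2m$. If $m\le8$, then $|S|\le2m-1\le\frac{15}{8}m$. If $m\ge8$, then $|S|\le\frac{11}{6}m+\frac1{24}m=\frac{15}{8}m$.
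\end{proof}

\begin{remark}
Enumeration improves the ratio to $\frac{11}{6}+\eps$ for any fixed $\eps>0$. In case~(b), take an optimal solution of $G[X]|R$. Together with $F$, it induces at most $m/2$ components on $X\setminus V(R)$, since each has two links to $R$. Join these components inside $G[X]-R$ and add a link leaving each endpoint of $R$. This puts all edges of $R$ on a cycle, so $\opt(G[X])\le\frac32m+1\le\frac{11}{6}m$. Now solve $G[X]$ exactly whenever $\opt(G[X])\le1/\eps$. In all other rounds of case~(b) we have $m>\frac{6}{11\eps}$, and so $\frac13\le\eps m$.
\end{remark}

\section{Reduction to Structured Instances}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix an optimal solution $\OPT$ of $G$. By Fact~\ref{fact}, $\Delta$ is at least the number of links of $\OPT$ with both ends in $X$.

\medskip\noindent\textbf{Case 1: An endpoint $u$ of some $P\in\mcP$ has no link leaving $P$.}
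Take the link $uv$ with $v$ farthest from $u$ along $P$. Let $R$ be the subpath from $u$ to $v$, and let $X=V(R)$. Then $\{uv\}$ is a solution of $G[X]$. Some link of $\OPT$ is incident to $u$, and it has both ends in $X$. So (a) holds.

\medskip
From now on, every endpoint has a link leaving its path. Choose $P\in\mcP$ and the vertex set $U$ of a component of $G-P$ so that $|U|$ is minimum over all such pairs. The set $U$ consists of $k\ge1$ paths. At least two edges leave $U$, and all of them are links to $P$. Let $R_0$ be the shortest subpath of $P$ that contains all neighbors of $U$. We will choose a subpath $R$ of $R_0$ and set $X=U\cup V(R)$.

\medskip\noindent\textbf{Case 2: $U$ consists of one path $P'$.}
We find a solution of $G[X]$ with at most three links and show $\Delta\ge2$, which gives (a).

Suppose first that $P'$ is a single vertex or that a link joins its endpoints. Then at most one link makes $P'$ 2EC. Let $R=R_0$, and add two distinct links from $U$, one to each endpoint of $R$. By Fact~\ref{fact}, this solves $G[X]$. At least two links of $\OPT$ leave $U$, so $\Delta\ge2$.

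Otherwise $P'$ has endpoints $u\ne v$ that are not joined by a link, and both have links to $P$. Let $R$ be the shortest subpath of $P$ that contains all neighbors of $u$ and $v$ on $P$. For each endpoint of $R$, choose a link joining it to $u$ or $v$. If one of $u,v$ is missed, add a link from it to $R$. Now $P'$ lies on a cycle through $R$, and all edges of $R$ lie on a cycle through $P'$, so these links solve $G[X]$. Also, $\OPT$ has a link at $u$ and a different link at $v$, and both have their ends in $X$. So $\Delta\ge2$.

\medskip\noindent\textbf{Case 3: $U$ consists of $k\ge2$ paths.}
Let $R=R_0$, so that $G[X]|R=G|(V\setminus U)$. By Fact~\ref{fact}, the links of $\OPT$ with an end in $U$ form a solution of this instance. Hence $\opt(G[X]|R)\le\Delta$.

The path $R$ is removable in $G[X]$, because $G[U]$ is connected and the endpoints of $R$ have links to $U$. In particular, no edge of $R$ is a bridge of $G[X]$. Since $G[X]|R$ is 2EC, so is $G[X]$.

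Finally, consider a path $P'\in\mcP$ inside $U$. Its endpoints have links leaving $P'$, and these links belong to $G[X]$. If $G[X]-P'$ were disconnected, it would have a component disjoint from $R$. Since all edges leaving $U$ end in $R$, this would be a component of $G-P'$ with fewer than $|U|$ vertices, contrary to the choice of $U$. Thus $G[X]$ is structured, and (b) holds.
\end{proof}

\section{Credit Scheme and Starting Solution}\label{sec:start}

In this section $G$, $R$, $k$ and $m$ are as in Lemma~\ref{lem:start}. Call $M\subseteq L$ a \emph{matching} if $(V,F\cup M)$ has maximum degree at most $2$. A link $e$ can belong to a matching only if both of its ends are endpoints of paths of $\mcP$. We give each such link a weight $w(e)$.
\begin{itemize}
\item If $e$ joins the two endpoints of one path, it is \emph{closing}, and $w(e)=\frac12$.
\item If $e$ joins distinct paths $P,P'$ and the path $P+e+P'$ is removable, it is \emph{strong}, and $w(e)=\frac54$.
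\item Otherwise it is \emph{weak}, and $w(e)=1$.
\end{itemize}
Our matchings are the simple $b$-matchings of $(V,L)$ for $b(v)=2-\deg_F(v)$, that is, the link sets with at most $b(v)$ links at each vertex $v$. One of maximum weight can be found in polynomial time~\cite[Chapter~33]{Sch03}.

\begin{lemma}\label{lem:upper}
For every matching $M$, we can partition the bridges of $H=(V,F\cup M)$ into threads, in polynomial time, so that $\cost(H)\le3|\mcP|-w(M)$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $H$ that contains $q$ paths of $\mcP$, and let $w(C)$ be the weight of its links. We show that the links and credits of $C$ add up to at most $3q-w(C)$.

Suppose $C$ is a cycle. Then it has $q$ links and no bridges.
\begin{itemize}
\item If $q=1$, then $C$ is light because $G$ is structured. It costs $\frac52=3-w(C)$.
\item If $q=2$ and a link of $C$ is strong, then deleting the other link shows that $C$ is light. It costs $\frac72\le6-w(C)$. If both links are weak, $C$ costs at most $4=6-w(C)$.
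\item If $q\ge3$, then $C$ costs at most $q+2\le3q-\frac54q\le3q-w(C)$.
\end{itemize}

Suppose $C$ is a path. It has $q-1$ links, of which $g$, say, are strong and the rest are weak. Select the first, third, fifth, \dots\ strong link along $C$. No two selected links touch the same path of $\mcP$. Deleting the unselected links therefore cuts $C$ into $s=q-\lceil g/2\rceil$ removable paths $W_1,\dots,W_s$, numbered in order. For $i<s$, let $T_i$ be $W_i$ followed by the next link of $C$. Let $T_s=W_s$, and omit it if it has no edge.

Each $T_i$ lies on a cycle of $G$. If $W_i$ is a single vertex, this holds because $T_i$ is one edge and $G$ is 2EC. Otherwise, take a link leaving $W_i$ at each of its endpoints, one of them being the last link of $T_i$ if $i<s$. Join their outer ends by a path in the connected graph $G-W_i$.

So the $T_i$ are threads that partition $E(C)$, and $C$ costs at most
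\[
(q-1)+2+\big(q-\tfrac g2\big)\ \le\ 3q-\big(q-1+\tfrac g4\big)\ =\ 3q-w(C).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
There is a matching $M^*$ such that, for all $\theta\in[\frac16,\frac14]$,
\[
w(M^*)\ \ge\ (1+\theta)(2k-m)-4\theta\,(m-k-1).
\]
\end{lemma}

\begin{proof}
Let $O$ be an optimal solution of $G|R$. Let $H^*=(V,F\cup O)|R$, a 2EC graph, and let $r$ be its contracted vertex. At each vertex $v\ne r$, \emph{mark} $2-\deg_F(v)$ of the ends of links of $O$. This is possible because $v$ has degree at least $2$ in $H^*$. Each of the $k$ paths other than $R$ gets exactly two marks. The links with both ends marked form a matching $M^*$. Counting marks gives $2k\le m+|M^*|$, so $|M^*|\ge2k-m$.

Call an end of a link of $O$ \emph{spare} if it is unmarked and not at $r$. At least two ends are at $r$, so at most $2(m-k-1)$ ends are spare. Let $M^*$ have $a$ weak links and $c$ closing links. We claim that
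\begin{equation}\label{eq:spare}
2c+\tfrac12a\ \le\ 2(m-k-1).
\end{equation}

A closing link of $M^*$ uses both marks of its path. At least two links of $O$ leave that path. So the path carries at least two spare ends, and it meets no other link of $M^*$.

Next, let $e\in M^*$ join distinct paths $P,P'$, and suppose that neither carries a spare end. Apart from the ends of $e$, only two ends of links of $O$ lie on $W=P+e+P'$, one at each endpoint. Since $H^*$ is 2EC and $r\notin V(W)$, both belong to links that leave $W$. No other edge of $H^*$ leaves $W$. Every component of $H^*-W$ has at least two edges to $W$, so there is only one component. Hence $G-W$ is connected, and $e$ is strong.

Thus every weak link of $M^*$ meets a path that carries a spare end. A path meets at most two links of $M^*$, so the weak links account for at least $a/2$ further spare ends. This proves~\eqref{eq:spare}.

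For $\theta\in[\frac16,\frac14]$, a strong link weighs at least $1+\theta$, a weak link weighs $(1+\theta)-\theta$, and a closing link weighs at least $(1+\theta)-4\theta$. Therefore $w(M^*)\ge(1+\theta)|M^*|-\theta(a+4c)$, and~\eqref{eq:spare} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Apply Lemma~\ref{lem:upper} to a matching of maximum weight. By Lemma~\ref{lem:lower},
\[
\cost(H)-2\ \le\ 3k+1-w(M^*)\ \le\ (1+5\theta)m-(6\theta-1)k+1-4\theta.
\]
The two bounds are the cases $\theta=\frac16$ and $\theta=\frac14$.
\end{proof}

\section{Bridge-Covering}\label{sec:bridges}

\begin{proof}[Proof of Lemma~\ref{lem:bridges}]
It suffices to reduce the number of bridges, in polynomial time, without raising the cost. Let $Q$ be a thread of the partition, and let $C$ be its component in $H$. Deleting the edges and inner vertices of $Q$ splits $C$ into two connected parts $C'$ and $C''$.

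Make the same deletion in $G$, and contract each of $C'$, $C''$ and the other components of $H$. Since $Q$ lies on a cycle of $G$, the resulting graph contains a path from $C'$ to $C''$, a \emph{pseudo-ear}. It passes through $j\ge0$ other components $D_1,\dots,D_j$ and consists of $j+1$ links not in $H$. Add these links to $H$.

The new links form a cycle $Z$ together with one path $Z_D$ in each $D\in\{C,D_1,\dots,D_j\}$. The path $Z_C$ contains $Q$, and the others may be single vertices. A bridge of $D$ that is not on $Z$ has all of $Z_D$ on one side, so it remains a bridge. Hence the new bridges are exactly the old bridges not on $Z$, and there are fewer of them.

We now update the partition. Discard $Q$, and keep the threads that do not meet $Z$. Let $T\ne Q$ be a thread that meets some $Z_D$. As $T$ consists of bridges, it contains the only path in $D$ between any two of its vertices. So $T\cap Z_D$ is a subpath of $T$, possibly a single vertex. Replace $T$ by its parts before and after this subpath, omitting parts without edges. The inner vertices of these parts avoid $Z$ and so keep degree $2$. The parts lie on the same cycle of $G$ as $T$ did. They are therefore threads.

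Two parts remain only if $T\cap Z_D$ consists of inner vertices of $T$. These have degree $2$ in $D$, so in that case $Z_D$ lies entirely in the interior of $T$ and meets no other thread. This cannot happen for $D=C$, because $Z_C$ contains $Q$. So each $D_i$ gains at most one thread, and $C$ loses at least one.

The merged component takes over the $2$ credits of $C$, and the credit of $Q$ is released. If $D_i$ had a bridge, it releases $2$ credits and needs at most $1$ for a new thread. If it had none, it releases at least $\frac32$ credits and needs nothing. In total at least $j+1$ credits are released, and they pay for the new links.
\end{proof}

\section{Gluing Algorithm}\label{sec:gluing}

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
Every component of $H$ is 2EC. While there are at least two, we merge some of them into one 2EC component without raising the cost.

Suppose some component $C$ is light, and let $e\in E(C)$ be a link for which $W=C-e$ is removable. Take a link leaving $W$ at each endpoint. Since $G-W$ is connected, these two links extend to a cycle through $W$ in the graph obtained from $G$ by contracting each other component of $H$. This cycle visits $j\ge1$ other components and has $j+1$ links outside $W$. Add these links and delete $e$. By Fact~\ref{fact}, the $j+1$ components become one 2EC component. The cost changes by at most
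\[
j+2-\tfrac32(j+1)\ =\ \tfrac12(1-j)\ \le\ 0.
\]

If no component is light, contract every component of $H$ in $G$. The result is 2EC, so it has a cycle of some length $j\ge2$. Adding its links merges $j$ components into one 2EC component and changes the cost by at most $j+2-2j\le0$.

In the end $H$ is 2EC. No link leaves its only component, so that component is not light and holds $2$ credits.
\end{proof}

\section{Forest Augmentation and Proof of Theorem~\ref{thm:FAP}}\label{sec:FAP}

Let $\nc$ be the number of components of $(V,F)$. We may assume $|V|\ge2$, so that $\nc\le\opt$. Following~\cite{GJT22}, a \emph{$(\rho,K)$-approximation} is a polynomial-time algorithm that returns a solution with at most $\rho\cdot\opt+K(\opt-\nc)$ links. We quote two results.

\begin{lemma}[{\cite[Lemma~3.1]{GJT22}}]\label{lem:few}
For every fixed $\eps>0$, a solution of FAP with at most $\nc+\big(1+\ln(2-\nc/\opt)+\eps\big)\opt$ links can be found in polynomial time.
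\end{lemma}

\begin{lemma}[{\cite[Lemma~3.4]{GJT22}}]\label{lem:transfer}
For constants $\rho\ge1$ and $K>0$, a $(\rho,K)$-approximation for PAP yields a $(\rho,K+2(\rho-1))$-approximation for FAP.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:FAP}]
Each round of our algorithm for PAP buys at most $\frac94\Delta-\frac12k$ links. In case~(a) of Lemma~\ref{lem:reduction} this follows from $k\le1\le\Delta$. In case~(b) it follows from the second bound in Lemma~\ref{lem:start}. The values $k$ add up to $\nc-1$, so the algorithm buys at most
\[
\tfrac74\opt+\tfrac12(\opt-\nc)+\tfrac12
\]
links. Let $\eps=10^{-5}$. Solving instances with $\opt\le1/\eps$ by enumeration gives a $(\frac74+\eps,\frac12)$-approximation for PAP. Lemma~\ref{lem:transfer} turns it into a $(\frac74+\eps,2+2\eps)$-approximation for FAP.

Run this algorithm and the one of Lemma~\ref{lem:few}, and return the smaller solution. With $x=1-\nc/\opt\in[0,1]$, the ratio is at most
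\[
\min\big\{\tfrac74+2x+3\eps,\ \ 2-x+\ln(1+x)+\eps\big\}.
\]
For $x\le0.12$, the first term is at most $1.99+3\eps$. The second term decreases in $x$, so for $x\ge0.12$ it is at most $1.88+\ln1.12+\eps<1.9934$.
\end{proof}

\section{Conclusion}

Once no single path separates the graph, one weighted matching and two ear operations suffice to approximate PAP well below the factor $2$. The constant $\frac{11}{6}$ in Lemma~\ref{lem:start} is caused by the closing links, whose weight $\frac12$ forces $\theta\ge\frac16$. Better use of cycles with a single link is therefore the natural next step. For FAP, most of the gain is lost in Lemma~\ref{lem:transfer}. Lemmas~\ref{lem:bridges} and~\ref{lem:gluing} never use that $F$ consists of paths, so it would be interesting to find a reduction and a starting solution that work directly on forests.

\end{document}
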